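# Rational connectedness and universal entire maps of minimal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a rationally connected projective manifold. We prove that every holomorphic map from a polydisc in $\mathbb C^n$ to $X$ is a limit of universal entire maps with Nevanlinna characteristic $O((\log r)^{n+\varepsilon})$. This gives the converse of a theorem of Campana and Winkelmann: a compact Kähler $m$-fold is rationally connected if and only if it is the image of a holomorphic map of order zero from $\mathbb C^m$. We also construct maps $\mathbb C^n\to X$ and $\mathbb C^n\to\mathbb C^m$ of order one that are frequently hypercyclic for any prescribed countable set of translations. This answers a question of Chen, Guo and Xie in all dimensions. For entire curves in $X$ we find the exact minimal growth rates.

## 1. Introduction

Let $(X,\omega)$ be a connected compact Kähler manifold of dimension $m\ge1$. The characteristic function of a holomorphic map $F:\mathbb C^n\to X$ is
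$$T_F(r)=\int_1^r\frac{ds}{s^{2n-1}}\int_{\|z\|<s}F^*\omega\wedge(dd^c\|z\|^2)^{n-1}.$$
The *order* of $F$ is $\limsup_{r\to\infty}\log T_F(r)/\log r$.

We call $F$ *universal* for $v\in\mathbb C^n\setminus\{0\}$ if, for every closed polydisc $K$, every map $f$ into $X$ holomorphic near $K$, and every $\eta>0$, the set
$$\{s\in\mathbb N:\ \operatorname{dist}(F(z+sv),f(z))<\eta\ \text{ for all }z\in K\}$$
is infinite. We call $F$ *frequently universal* for $v$ if all these sets have positive lower density. Such maps are hypercyclic, respectively frequently hypercyclic, for translation by $v$.

### Previous results

Dinh and Sibony [DS, Problem 9.1] asked how slowly a universal map can grow. For $\mathbb P^m$, any bound $\phi(r)\log r$ with $\phi\to\infty$ can be achieved, by [CHX] for $n=1$ and by [GX1] for $n\le m$. Frequently hypercyclic entire functions of order one exist for a single direction [BBG]. Chen, Guo and Xie [CGX] constructed curves in $\mathbb P^m$ with $T_F(r)\le\varepsilon r$ that are frequently hypercyclic in countably many directions.

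They asked whether order one is attainable, for countably many translations, for maps $\mathbb C^n\to\mathbb P^m$ and $\mathbb C^n\to\mathbb C^m$ [CGX, Question 1.3]. Guo and Xie asked for the minimal growth of frequently hypercyclic curves in compact Oka manifolds, and for the minimal growth when all translations are required at once [GX2, Question 1.14].

Slow growth restricts the target. Extending work of Noguchi and Winkelmann on surfaces [NW], Campana and Winkelmann proved the following.

> **Theorem [CW1, Theorem 1.1].** If there is a generically submersive meromorphic map $\mathbb C^m\dashrightarrow X$ of order less than $2$, then $X$ is projective and rationally connected.

In the other direction, rationally connected projective manifolds contain dense entire *curves* of order zero [CW2]. It was proved recently that they are algebraically Oka-1 [DGX] and Oka [ADGWX]. The latter theorem produces dominant entire maps, but gives no bound on their growth.

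### New results

**Theorem 1.** *Let $X$ be a rationally connected projective manifold. Let $n\ge1$, let $V\subset\mathbb C^n\setminus\{0\}$ be countable, and let $\varepsilon>0$. Every map into $X$ that is holomorphic near a closed polydisc $K\subset\mathbb C^n$ is a uniform limit on $K$ of holomorphic maps $F:\mathbb C^n\to X$ of either of the following kinds:*

*(a) $F$ is universal for every $v\in V$, and $T_F(r)=O((\log r)^{n+\varepsilon})$;*

*(b) $F$ is frequently universal for every $v\in V$, and $T_F(r)=O(r(\log r)^{3n+3})$.*

The orders $0$ and $1$ are the least possible; see [CGX, §1]. The class of targets is also optimal.

**Theorem 2.** *For a connected compact Kähler manifold $X$ of dimension $m$, the following are equivalent.*

1. *$X$ is projective and rationally connected.*
2. *There is a surjective holomorphic map $\mathbb C^m\to X$ of order zero.*
3. *There is a holomorphic map $\mathbb C^m\to X$ of order at most one that is frequently universal for some translation.*
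4. *There is a generically submersive meromorphic map $\mathbb C^m\dashrightarrow X$ of order less than two.*

*Proof, assuming Theorem 1.* A universal map $\mathbb C^m\to X$ has translates approximating a coordinate chart centred at any given point. It therefore attains that point with invertible differential. So Theorem 1 gives (1)⇒(2) and (1)⇒(3), and the same observation gives (3)⇒(4). Sard's theorem gives (2)⇒(4). Finally, (4)⇒(1) is [CW1]. ∎

Noguchi and Winkelmann asked whether (4) implies unirationality [NW, Problem 4.1]. By Theorem 2 this is equivalent to the classical question whether rational connectedness implies unirationality. The preprint [Ma] claims the latter implication, which we do not use. A rational parametrization would give (4), but would not by itself give holomorphic maps or approximation.

For curves we obtain the exact rates.

**Theorem 3.** *Let $X$ be a rationally connected projective manifold. Let $V\subset\mathbb C\setminus\{0\}$ be countable, let $\varepsilon>0$, and let $\phi(r)$ increase to $\infty$. There are entire curves $F$ in $X$ that are, respectively,*

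*(a) universal for all $v\in V$, with $T_F(r)\le\phi(r)\log r$ for large $r$;*

*(b) frequently universal for all $v\in V$, with $T_F(r)\le\varepsilon r$ for large $r$;*

*(c) frequently universal for all $v\ne0$, with $T_F(r)\le\varepsilon r^2$ for large $r$.*

*These rates are optimal: if $V\neq\emptyset$, the three properties force $T_F(r)/\log r\to\infty$, $\liminf T_F(r)/r>0$ and $\liminf T_F(r)/r^2>0$, respectively.*

Theorem 1(b) and the next result together answer [CGX, Question 1.3] completely.

**Theorem 4.** *For all $n,m\ge1$ and every countable $V\subset\mathbb C^n\setminus\{0\}$, some entire map $\mathbb C^n\to\mathbb C^m$ of exponential type is frequently universal for all $v\in V$.*

We do not claim that the powers of $\log r$ in Theorem 1 are optimal.

### Method and credits

Section 3 shows that any two holomorphic maps from a polydisc to $X$ are joined by a holomorphic family of rational curves. This gives approximation by maps that are rational in one variable. In Section 4, a polynomial shear and a small correction turn such a map into one that is rational in the *next* variable. The degree is multiplied exactly by the degree of the shear. Cycling through the variables produces entire maps whose growth is governed by a linear recursion.

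Gluing with an auxiliary fibre variable is standard in Oka theory. Its combination with passive parameters and polynomial substitutions appears in [OAI] and [ADGWX]. Grafting small rational curves is used in [Go] and [DGX]. The iteration is modelled on Fatou–Bieberbach constructions by shears [RR]. Lemma 5.2 adapts [CGX, Proposition 3.2], and Section 7 uses Hörmander's method in the manner of [BGLS]. We do not use the Oka property of $X$.

## 2. Tools

In Sections 2–6, $X$ is projective and rationally connected. We write $|\cdot|$ for the maximum norm, $D(a,r)$ for discs in $\mathbb C$, and $B(b)=\{t\in\mathbb C^m:|t|<b\}$.

### Measuring growth

Changing $\omega$ changes $T_F$ by a bounded factor. So we embed $X\subset\mathbb P^M$ and use the Fubini–Study form. Fix a coordinate polydisc of $X$ that is relatively compact in $X\cap\mathbb C^M$, and **identify it with $B(4)$**.

Compose the potential $\log(1+\|y\|^2)$ with a smooth convex nondecreasing function that is constant on a long initial interval and equals the identity near $+\infty$. This gives a smooth form
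$$\omega_0=\omega+dd^cu\ge0,\qquad u\in C^\infty(X),\qquad \omega_0=0\ \text{ on }B(4).$$
Unless stated otherwise, areas are measured with $\omega_0$.

Let $\mathsf a_F(r)$ be the supremum of the areas of $F$ on the discs in $\{|z|<r\}$ obtained by fixing all coordinates but one. By Jensen's formula, replacing $\omega$ with $\omega_0$ changes $T_F$ by $O(1)$. Fubini's theorem then gives
$$T_F(r)\le C_n\int_1^r\mathsf a_F(s)\,\frac{ds}s+O(1).\tag{2.1}$$

### Gluing

Let $A_\nu=\{\kappa_\nu r_\nu<|w-a_\nu|<r_\nu\}$, $1\le\nu\le L$, be annuli with disjoint closures and $0<\kappa_\nu\le\kappa<1$. They may be nested. For each component $Z$ of $\mathbb P^1\setminus\bigcup A_\nu$, let $U_Z$ be the union of $Z$ and the adjacent annuli.

**Lemma 2.1.** *There is $c_\kappa>0$ with the following property. Let $Y$ be a complex manifold, let $0<\delta<b$, and let $G_Z:Y\times U_Z\times B(b)\to X$ be holomorphic. Suppose that over each $A_\nu$ the maps from the inner and outer sides have the forms*
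$$\chi_\nu(y,w,t+E_\nu^{\rm in}(y,w,t)),\qquad \chi_\nu(y,w,t+E_\nu^{\rm out}(y,w,t)),$$
*with the same map $\chi_\nu$ and with holomorphic errors bounded by $c_\kappa\delta/L$.*

*Then there are holomorphic maps $c_Z:Y\times U_Z\times B(b-\delta)\to B(\delta)$ such that the maps $G_Z(y,w,t+c_Z)$ agree on overlaps. The correction on the piece containing $\infty$ vanishes at $w=\infty$.*

*Proof.* Consider tuples $e=(e_\nu)$ of bounded holomorphic maps $Y\times A_\nu\times B(b-\delta)\to\mathbb C^m$, with the supremum norm. Split $e_\nu=e_\nu^++e_\nu^-$ into nonnegative and negative powers of $w-a_\nu$. By Cauchy's formula, both parts are bounded by $C_\kappa\|e\|$ on their domains. Put
$$c_Z[e]=\sum_{Z\text{ outside }A_\nu}e_\nu^--\sum_{Z\text{ inside }A_\nu}e_\nu^+ .$$
Then $|c_Z[e]|\le C_\kappa L\|e\|$, and $c_{\rm out}-c_{\rm in}=e_\nu$ over $A_\nu$. So it suffices to solve
$$e_\nu=E_\nu^{\rm in}(y,w,t+c_{\rm in}[e])-E_\nu^{\rm out}(y,w,t+c_{\rm out}[e]).$$
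Take $c_\kappa=1/(8C_\kappa)$ and $\mu=c_\kappa\delta/L$. On the ball $\|e\|\le2\mu$ the corrections are at most $\delta/4$, and the right side maps this ball into itself. By Cauchy's estimate each error is $(2\mu/\delta)$-Lipschitz on $B(b-\delta/2)$. The right side is therefore a $\frac12$-contraction and has a fixed point. ∎

We also use the following consequence of the inverse function theorem.

**(F)** Suppose that $\chi(y,t)$ is holomorphic near a compact set, with $\partial_t\chi$ invertible there. Then every holomorphic map that is $\eta$-close to $\chi$ on that set, with $\eta$ small, has the form $\chi(y,t+E(y,t))$ with $E$ holomorphic and $|E|\le C_\chi\eta$.

## 3. Joining holomorphic maps by rational curves

**Proposition 3.1.** *The following hold for every $k\ge0$ and every closed polydisc $P\subset\mathbb C^k$.*

*$(J_k)$ Let $f_0,f_1$ be maps into $X$, holomorphic near $P$. There are a neighbourhood $W$ of $\{(x,f_0(x),f_1(x)):x\in P\}$ in $\mathbb C^k\times X^2$ and a holomorphic map $H:W\times\mathbb P^1\to X$ with*
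$$H(x,p,q,0)=p,\qquad H(x,p,q,\infty)=q.$$

*$(R_k)$ Let $\rho>1$, and let $f_0,f_1$ be holomorphic near $P\times\overline D(0,\rho)$. There are maps $G$ into $X$, holomorphic near $P\times\mathbb P^1$, that are arbitrarily close to $f_0(x,w)$ for $|w|\le1/\rho$ and to $f_1(x,1/w)$ for $|w|\ge\rho$, uniformly in $x\in P$.*

*Proof.* By the theorem of Kollár, Miyaoka and Mori [Ko, IV.3.9], for any $p,q\in X$ there is $g:\mathbb P^1\to X$ with $g(0)=p$, $g(\infty)=q$ and $g^*TX$ ample. (If $p=q$, precompose a very free curve through $p$ with $s\mapsto s/(1+s^2)$.) Since $H^1(g^*TX(-2))=0$, the space of maps $\mathbb P^1\to X$ is smooth at $g$, and evaluation at $(0,\infty)$ is a submersion there. A local section gives $(J_0)$.

We now assume $(J_k)$ and prove $(R_k)$ and $(J_{k+1})$. Take data as in $(R_k)$, with $P$ centred at $0$. After enlarging $P$ slightly, it suffices to construct maps over its interior.

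**Step 1: a path of charts.** There are holomorphic maps $\Phi_i(x,w,t)$, defined for small $t\in\mathbb C^m$, with $\Phi_i(x,w,0)=f_i(x,w)$ and $\partial_t\Phi_i$ invertible. Indeed, $f_i^*TX$ is trivial by Grauert's theorem, and the graph of $f_i$ has a Stein neighbourhood by Siu's theorem. Extend a frame to vertical vector fields on that neighbourhood and compose their flows; see [ADGWX, §2].

Let $A=\{1/\rho\le|w|\le\rho\}$. Join
$$\phi_0=\Phi_0(x,w,t)\quad\text{to}\quad\phi_1=\Phi_1(x,1/w,t)$$
by a continuous path $\phi_\tau$, $0\le\tau\le1$, of maps that are holomorphic on a fixed neighbourhood of $P\times A\times\overline B(b)$ and injective in $t$. To do so, contract the first two arguments of each $\Phi_i$ to $0$, and join the two resulting charts by a path of charts. Such a path exists for small $b$ because the frame bundle of $X$ is connected.

Apply $(J_k)$ to the pairs $(\phi_\tau(\cdot,w,0),\phi_\tau(\cdot,w,0))$ and use the compactness of $[0,1]\times A$. After shrinking $b$, we obtain $\gamma>0$ with the following property.

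**(L)** For each $\tau$ and each disc $\Delta\subset A$ of radius at most $\gamma$, there is a map $H$ as in $(J_k)$ such that all triples
$$(x,\phi_\tau(x,w,t_1),\phi_\tau(x,w,t_2)),\qquad x\in P,\ w\in\Delta,\ |t_1|,|t_2|\le b,$$
lie in a compact subset of its domain $W$.

**Step 2: interpolation with poles.** For $r>0$ and $N\ge2$, let
$$h(w)=\bigl(1-(r/w)^N\bigr)^{-1}.$$
Near a pole $a$, use the coordinate $\zeta=N(w-a)/a$. The $N$ discs $|\zeta|\le1$ are disjoint.

Outside the discs $|\zeta|<1/8$ we have $|h|\le C_0$, where $C_0$ is an absolute constant. To see this, write $w=re^{\xi/N}$, so that $h=(1-e^{-\xi})^{-1}$. Outside those discs, $\operatorname{dist}(\xi,2\pi i\mathbb Z)\ge1/16$.

Introduce a further parameter $t'\in\mathbb C^m$. For an integer $J$, put
$$g_\nu(t)=\phi_{\nu/J}(x,w,t+\nu t'/J),\qquad0\le\nu\le J,$$
suppressing $x,w,t'$ from the notation. For large $J$ and $|t|,|t'|\le b/3$ we can write $g_{\nu+1}(t)=g_\nu(t+u_\nu(t))$, where $u_\nu\to0$ uniformly as $J\to\infty$. Using Cauchy's estimate, fix $J$ so that
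$$C_0|u_\nu|\le b/4,\qquad C_0\|\partial_tu_\nu\|\le1/2\qquad\text{for }|t|,|t'|\le b/4.$$

Choose annuli $A_0,\dots,A_J$ centred at $0$, ordered outwards, with disjoint closures in the interior of $A$. Choose a circle $|w|=r_\nu$ strictly between $\overline A_\nu$ and $\overline A_{\nu+1}$, and let $h_\nu$ be the function $h$ with $r=r_\nu$. Set
$$p_\nu(t)=g_\nu\bigl(t+h_\nu(w)u_\nu(t)\bigr).$$
This map is defined outside the discs $|\zeta|<1/8$, and $\partial_tp_\nu$ is invertible there. As $N\to\infty$, it is within $O(e^{-cN})$ of $g_\nu$ on $A_\nu$ and of $g_{\nu+1}$ on $A_{\nu+1}$.

**Step 3: filling the poles.** For large $N$, each disc $|\zeta|\le1$ lies between two consecutive annuli and has a map $H$ given by (L). We use the annuli $A_\nu$ and, at every pole, the two annuli $\frac18<|\zeta|<\frac14$ and $\frac12<|\zeta|<1$. On the pieces $U_Z$ we take the following maps.

| Piece | Map |
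|---|---|
| $A_0$ and the disc inside it | $\Phi_0(x,w,t)$ |
| from $A_\nu$ to $A_{\nu+1}$, without the discs $\lvert\zeta\rvert\le\frac12$ | $p_\nu$ |
| $\frac18<\lvert\zeta\rvert<1$ | $H(x,p_\nu,g_\nu,(3\zeta)^{-M})$ |
| $\lvert\zeta\rvert<\frac14$ | $g_\nu$ |
| $A_J$ and the disc outside it | $\Phi_1(x,1/w,t+t')$ |

There are $O(N)$ annuli, and their shapes do not depend on $N$. By (F), the errors over $A_\nu$ relative to $g_\nu$ are $O(e^{-cN})$.

For fixed $N$, let $M\to\infty$. The third map then tends uniformly to $p_\nu$ on $\frac12<|\zeta|<1$, and to $g_\nu$ on $\frac18<|\zeta|<\frac14$. By (F), the errors over these annuli tend to $0$.

Given $\delta<b/8$, we may thus choose first $N$ and then $M$ so that Lemma 2.1 applies, with parameters $y=(x,t')$. We obtain a holomorphic map $G(x,w,t,t')$, defined for $w\in\mathbb P^1$ and $|t|,|t'|<b/8$, such that
$$G(x,w,t,t')=\Phi_0(x,w,t+c_0),\qquad G(x,1/w,t,t')=\Phi_1(x,w,t+t'+c_1)\tag{3.1}$$
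for $|w|\le1/\rho$. Here $c_0,c_1$ are holomorphic in all variables and bounded by $\delta$. Setting $t=t'=0$ proves $(R_k)$.

**Step 4: exact endpoints.** Now take data for $(J_{k+1})$. After an affine change of the last variable, the polydisc is $P\times\overline D(0,r)$, the maps are holomorphic near $P\times\overline D(0,\rho)$, and $r<1/\rho<1$. Construct $G$ as above.

For small $\delta$, the map $(t,t')\mapsto(t+c_0,t+t'+c_1)$ is close to a linear isomorphism. It therefore has an inverse on a fixed neighbourhood of $0$, depending holomorphically on $(x,w)$. By (3.1), for $(p,q)$ near $(f_0(x,w),f_1(x,w))$ we can solve
$$G(x,w,t,t')=p,\qquad G(x,1/w,t,t')=q$$
with $(t,t')$ holomorphic in $(x,w,p,q)$. Then
$$H(x,w,p,q,s)=G\Bigl(x,\frac{w+s}{1+ws},t,t'\Bigr)$$
is holomorphic, because $|w|<1$. This proves $(J_{k+1})$. ∎

## 4. Blocks and shears

An *$i$-block* is a holomorphic map
$$F:\{z_i\in\mathbb P^1,\ |z_j|<r_j\ (j\ne i)\}\times B(\beta)\to X,\qquad\beta\le3,$$
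with $F(z,t)=t$ when $z_i=\infty$. It has *pole radius* $r$ if $F(z,t)\in B(4)$ and $|F(z,t)-t|\le1$ whenever $|z_i|>r$. In that case the Schwarz lemma gives
$$|F(z,t)-t|\le r/|z_i|\qquad(|z_i|>r).\tag{4.1}$$

A *patch* of direction $i$, width $\ell\ge1$ and size $S\ge1$ is a holomorphic map
$$G:\{|z_i|<\ell,\ |z_j|<S\ (j\ne i)\}\times B(2)\to X$$
such that $G(z,t)\in B(4)$ and $|G(z,t)-t|\le S^{-4}$ whenever $|z_i|>\ell/2$.

The *degree* of a block or patch is the area of a $z_i$-slice. On the convex domain where $z_i$ is finite, the pullback of $\omega_0$ is closed. It vanishes on the *outer region*, which is $|z_i|>r$ for a block and $|z_i|>\ell/2$ for a patch. Stokes' theorem therefore shows that the degree is independent of the slice, and more generally gives the following rule.

**(W)** Suppose that a parametrized disc in this convex domain has boundary in the outer region, and that $z_i$ winds $N$ times around $0$ along the boundary. Then its image in $X$ has area $N$ times the degree.

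**Lemma 4.1.** *Let $f$ be holomorphic near $K=\{|z_j|\le r_j,\ 1\le j\le n\}$, let $\eta>0$, and fix $i$. There is an $i$-block with $\beta=3$ and pole radius $2r_i$, whose other radii exceed the $r_j$, such that $\operatorname{dist}(F(z,t),f(z))<\eta$ on $K\times B(3)$.*

*Consequently, $f$ can be approximated on $K$ by maps holomorphic near any prescribed larger polydisc.*

*Proof.* Choose $\lambda>1$ such that $\lambda^3<2$ and $f$ is holomorphic near $\lambda^3K$. By $(J_{n+m})$ there is a map $H(z,t,s)$, holomorphic near $\lambda^3K\times\overline B(7/2)\times\mathbb P^1$, that equals $f(z)$ at $s=0$ and $t$ at $s=\infty$.

As $N\to\infty$, the map $H(z,t,(z_i/\lambda r_i)^N)$ tends to $f(z)$ on $K$, and to $t$ on $\lambda^2r_i<|z_i|<\lambda^3r_i$. Glue it along this annulus to the map $(z,t)\mapsto t$, using Lemma 2.1 with $\delta=1/2$. This gives the block.

For the last assertion, apply the first one for $i=1,\dots,n$ in turn, each time setting $t=0$ and then enlarging $r_i$. ∎

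Until the end of Section 5 we assume $n\ge2$. Indices of coordinates and of the standard basis vectors $\mathbf e_i$ are read modulo $n$.

A *scale* is a pair of sequences $(\sigma_k,\rho_k)_{k\ge0}$, with $\sigma_0$ larger than a suitable absolute constant, such that
$$4\sigma_k\le\rho_k,\qquad4\rho_k\le\sigma_{k+1}.$$
Put
$$S_k=2\rho_{k+n-1},\qquad N_k=\Bigl\lceil\frac{7\log S_k}{\log(\rho_k/2\sigma_k)}\Bigr\rceil.$$
A *block of level $k$* is a $k$-block that is defined for $|z_{k+j}|<\rho_{k+j}$, $1\le j\le n-1$, and has pole radius $\sigma_{k+1}/2$.

**Proposition 4.2.** *Fix a scale and a block $F_0$ of level $0$ with $\beta\in\{2,3\}$. For each $k\ge1$ let $\Lambda_k\subset\mathbb C^n$ be a finite set, empty if $\beta=3$. For $a\in\Lambda_k$ let $G_a$ be a patch of direction $k$, width $\ell_a$ and size $S_k$. Assume that*

- *$|a|+\ell_a\le\sigma_{k+1}/2$ for all $a\in\Lambda_k$;*
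- *the discs $\overline D(0,\rho_k)$ and $\overline D(a_k,\ell_a)$, $a\in\Lambda_k$, are pairwise disjoint.*

*Then there are blocks $F_k$ of level $k$, defined at least for $t\in B(\beta-1)$, and a holomorphic map $F:\mathbb C^n\to X$ with the following properties.*

1. *The degrees $d_k=\deg F_k$ satisfy $d_k=N_kd_{k-1}+\sum_{a\in\Lambda_k}\deg G_a$.*
2. *For $|z|\le\rho_0$ and $t\in B(\beta-1)$, each of $F(z)$ and $F_k(z,t)$ is a value $F_0(z',t')$ with $|z'-z|\le1/\rho_0$.*
3. *For $a\in\Lambda_k$ and $|z|\le\ell_a/2$, the point $F(a+z)$ is a value $G_a(z',t')$ with $|z'-z|\le1/S_k$.*
4. *$\mathsf a_F(\rho_k)\le d_{k+n-1}$.*

*Proof.* Put $\beta_k=\beta-\sum_{l=1}^k1/S_l$. Since $S_{l+1}\ge16S_l$, we have $\beta_k>\beta-\frac12$.

**The inductive step.** Suppose that $F_{k-1}$ is defined for $t\in B(\beta_{k-1})$. Consider the shear
$$\Sigma_k(z)=z+S_k^6\,(2z_k/\rho_k)^{N_k}\,\mathbf e_{k-1}.$$
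We glue in the variable $z_k$. The parameters are the other coordinates, with $|z_{k+j}|<\rho_{k+j}$ for $1\le j\le n-1$. In particular $|z_{k-1}|<S_k$. The pieces are:

- $F_{k-1}(\Sigma_k(z),t)$ on $D(0,\rho_k)$;
- $G_a(z-a,t)$ on $D(a_k,\ell_a)$, for $a\in\Lambda_k$;
- $t$ outside the concentric closed discs of half these radii.

The first piece is defined because $F_{k-1}$ is defined for all values of $z_{k-1}$. The patches are defined because $|z_j-a_j|<S_k$ for $j\not\equiv k$.

For $\rho_k/2<|z_k|<\rho_k$, the $(k-1)$-th coordinate of $\Sigma_k(z)$ has modulus at least $S_k^5$. By (4.1), the first piece is within $S_k^{-4}$ of $t$ there. The patches satisfy the same bound on their annuli.

There are at most $S_k^2$ annuli, since the discs are disjoint, have radius at least $1$, and lie in $D(0,S_k)$. As $S_k$ is large, Lemma 2.1 applies with $\delta=1/S_k$. It gives a block $F_k$ of level $k$, defined for $t\in B(\beta_k)$.

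Along the circle $|z_k|=\frac34\rho_k$, the $(k-1)$-th coordinate of $\Sigma_k(z)$ winds $N_k$ times. By (W), the disc $D(0,\rho_k)$ contributes $N_kd_{k-1}$ to $\deg F_k$. Each patch contributes its degree, and the remaining region contributes nothing. This proves (1).

**The limit.** For $|z_k|\le\sigma_k$, the choice of $N_k$ gives $|\Sigma_k(z)-z|\le1/S_k$. Hence
$$F_k=F_{k-1}\circ\Psi_k,\qquad|\Psi_k-\mathrm{id}|\le1/S_k\qquad\text{on }\{|z|<\sigma_k\}\times B(\beta_k),$$
where $\Psi_k(z,t)=(\Sigma_k(z),t+c(z,t))$ and $c$ is the gluing correction.

Let $\Omega_k=\{|z|<\sigma_{k+1}-1\}\times B(\beta-1)$. For $l>k$, the composition $\Psi_{k,l}=\Psi_{k+1}\circ\dots\circ\Psi_l$ is defined on $\Omega_k$. It moves points by less than $1/S_k$, and $F_l=F_k\circ\Psi_{k,l}$.

By Montel's theorem and a diagonal argument, there is a subsequence of $l$ along which $\Psi_{k,l}$ converges locally uniformly, for every $k$, to a map $\Psi_{k,\infty}$. Along this subsequence $F_l(\cdot,0)$ converges to an entire map $F$, and
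$$F(z)=F_k(\Psi_{k,\infty}(z,0))\quad(|z|<\sigma_{k+1}-1),\qquad|\Psi_{k,\infty}-\mathrm{id}|\le1/S_k.$$
These identities give (2) and (3).

Finally, take the disc $|z_k|\le\sigma_{k+1}-2$, with the other coordinates fixed and of modulus at most $\rho_k$. The map $\Psi_{k,\infty}(\cdot,0)$ sends its boundary into the outer region of $F_k$, with winding number one. By (W), the area of $F$ on this disc is exactly $d_k$. Apply this at the levels $k,\dots,k+n-1$, which cover all coordinate directions. Since $\omega_0\ge0$ and $d_k$ is nondecreasing, we obtain (4). ∎

## 5. Proof of Theorem 1 for $n\ge2$

### 5.1. Approximation and patches

By Lemma 4.1, it suffices to approximate on $\{|z|\le R\}$, with $R\ge1$, a map $f$ that is holomorphic near $\{|z|\le R+1\}$. Fix $\eta>0$. For every scale with $\rho_0\ge R+1$ sufficiently large, there is a block $F_0$ of level $0$, with $\beta=3$, such that
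$$\operatorname{dist}(F_0(z',t'),f(z))<\eta\qquad\text{for }|z|\le R,\ |z'-z|\le2/\rho_0,\ t'\in B(3).\tag{5.1}$$
Indeed, approximate $f$ by a map holomorphic near the polydisc with radii $\rho_0,\dots,\rho_{n-1}$. Then apply the first part of Lemma 4.1 and use the uniform continuity of $f$.

Fix $\theta\ge4$ with $\theta^\varepsilon\ge57$. The *fast scale* is
$$\rho_k=\rho_0^{\theta^k},\qquad\sigma_k=\sqrt{\rho_k},$$
with $\rho_0$ large. Here $\log S_k\le2\theta^{n-1}\log\rho_k$ and $\log(\rho_k/2\sigma_k)\ge\frac14\log\rho_k$. Therefore
$$N_k\le57\,\theta^{n-1}\le\theta^{n-1+\varepsilon}.\tag{5.2}$$

Apply Proposition 4.2 with no patches. Then
$$d_k\le d_0\theta^{k(n-1+\varepsilon)}\le d_0(\log\rho_k)^{n-1+\varepsilon}.\tag{5.3}$$
By parts (2) and (4) and by (2.1), the map $F$ approximates $f$ and satisfies $T_F(r)=O((\log r)^{n+\varepsilon})$.

To obtain universality, we turn the intermediate blocks into patches.

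**Lemma 5.1.** *Given $f,R,\eta,\varepsilon$ as above, there is a constant $C$ with the following property. For every $i$, every $S\ge C$ and every $\ell\in[4R,S]$, there is a patch $G$ of direction $i$, width $\ell$ and size $S$ such that*
$$\operatorname{dist}(G(z,t),f(z))<\eta\quad(|z|\le R,\ t\in B(2)),\qquad\deg G\le\frac{C(\log S)^{n+\varepsilon}}{\log(\ell/2R)}.$$

*Proof.* Use the blocks just constructed, which are defined for $t\in B(2)$. Take the least $k\equiv i\pmod n$ with $\rho_k\ge S$. For large $S$ we have $\log\rho_k\le\theta^n\log S$. Thus $F_k$ has pole radius at most $S^q$, where $q=\theta^{n+1}$. Put
$$G(z,t)=F_k\bigl(z+S^{q+5}(2z_i/\ell)^M\mathbf e_i,\ t\bigr),\qquad M=\Bigl\lceil\frac{(q+6)\log S}{\log(\ell/2R)}\Bigr\rceil.$$
For $\ell/2<|z_i|<\ell$, the $i$-th argument has modulus at least $S^{q+4}$. So $G$ is a patch, by (4.1).

For $|z|\le R$, the argument moves by at most $1/S\le1/\rho_0$. The approximation therefore follows from Proposition 4.2(2) and (5.1). By (W), $\deg G=Md_k$, and (5.3) gives the stated bound. ∎

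### 5.2. Tasks

We now know that maps on polydiscs can be approximated by entire maps. The space $\mathcal O(\mathbb C^n,X)$ is separable. It therefore suffices to consider a sequence of *tasks* $(v_j,f_j,R_j,\eta_j)$. Here $v_j\in V$, the map $f_j$ lies in a fixed countable dense set of entire maps, and $R_j,1/\eta_j\in\mathbb N$. We list each possibility infinitely often.

Task $j$ is *fulfilled at time $s$* if $F(\cdot+sv_j)$ is $\eta_j$-close to $f_j$ on $\{|z|\le R_j\}$.

We may take the map $f$ in Theorem 1 to be entire as well. The problem is then independent of linear coordinates. After a generic unitary change, every coordinate of every $v\in V$ is nonzero.

For task $j$ we use the patches that Lemma 5.1 gives for $(f_j,R_j+1,\eta_j/2)$. Put $\ell_j=4(R_j+1)$. By Proposition 4.2(3), such a patch placed at $sv_j\in\Lambda_k$ fulfils task $j$ at time $s$, provided $k$ is large in terms of $j$.

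In both constructions below we start from a block satisfying (5.1), restricted to $t\in B(2)$. The resulting map $F$ then approximates $f$.

### 5.3. Proof of (a)

Use the fast scale and a rapidly increasing sequence $k_1<k_2<\cdots$. At level $k=k_j$, place one patch for task $j$, of width $\rho_k$, at a point
$$a\in\mathbb Nv_j,\qquad\sigma_{k+1}/8\le|a|\le\sigma_{k+1}/4.$$
Place no other patches.

We have $\sigma_{k+1}/\rho_k\to\infty$, and $v_j$ has no zero coordinate. So the hypotheses of Proposition 4.2 hold when $k_j$ is large. Increasing $k_j$ if necessary, the patch has degree at most
$$C_j\theta^{k(n-1+\varepsilon)}\le\theta^{k(n-1+2\varepsilon)}.$$
The degree recursion and (5.2) now give $d_k=O(\theta^{k(n-1+2\varepsilon)})$. Hence $\mathsf a_F(r)=O((\log r)^{n-1+2\varepsilon})$ and $T_F(r)=O((\log r)^{n+2\varepsilon})$.

Every task is fulfilled at arbitrarily large times. Replacing $\varepsilon$ by $\varepsilon/2$ proves (a). ∎

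### 5.4. Proof of (b)

**Lemma 5.2.** *Given positive numbers $\lambda_j,\ell_j,D_j$ for $j\ge1$, there are sets $\mathcal N_j\subset\mathbb N$ with the following properties.*

*(i) The intervals $[s\lambda_j-\ell_j,s\lambda_j+\ell_j]$, for $j\ge1$ and $s\in\mathcal N_j$, are pairwise disjoint. Each lies in some interval $(2^p,2^{p+1})$ with $p\ge0$.*

*(ii) There are $c_j>0$ such that $\#(\mathcal N_j\cap[y,4y])\ge c_jy$ for all large $y$.*

*(iii) $\sum_jD_j\,\#\{s\in\mathcal N_j:s\lambda_j-\ell_j\le r\}\le r$ for all $r>0$.*

*Proof.* Choose disjoint nondegenerate closed intervals $I_j\subset(1,2)$. Choose integers $q_j$ with $q_j\lambda_j>2\ell_j$ and $\sum_j2D_j/(q_j\lambda_j)\le1$. Let $\mathcal N_j$ consist of the multiples $s$ of $q_j$ whose interval lies in $\bigcup_{p\ge0}2^pI_j$.

Then (i) is clear. For large $y$, the interval $[\lambda_jy,4\lambda_jy]$ contains a whole interval $[2^p,2^{p+1}]$, which gives (ii). The $j$-th cardinality in (iii) is at most $2r/(q_j\lambda_j)$. ∎

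Use the scale
$$\rho_k=((k+k_0)!)^2,\qquad\sigma_k=\rho_k/4,$$
with $k_0$ large. Then $N_k=O(k\log k)$. For each coordinate $i$, apply Lemma 5.2 with $\lambda_j=|v_{j,i}|$ and $D_j=1$, obtaining sets $\mathcal N_j^i$.

By Lemma 5.1 with $\varepsilon=\frac12$, there are $k_j\ge j$ such that, for $k\ge k_j$, task $j$ has a patch of direction $k$, width $\ell_j$, size $S_k$ and degree at most $(\log S_k)^{n+1}$. Increase $k_j$ so that this patch fulfils the task wherever it is placed.

At level $k$, place such a patch at every point $sv_j$ satisfying
$$k_j\le k,\qquad s\in\mathcal N_j^k,\qquad s|v_{j,k}|-\ell_j>\rho_k,\qquad s|v_j|+\ell_j\le\sigma_{k+1}/2.$$
By Lemma 5.2(i), the hypotheses of Proposition 4.2 hold, and there are at most $\rho_{k+1}$ patches at level $k$.

**Growth.** Put $b_k=\rho_{k+1}(\log S_k)^{n+1}$. Then $d_k\le N_kd_{k-1}+b_k$. For large $k$ we have $b_k/b_{k-1}\ge k^2\ge2N_k$, so $d_k=O(b_k)$.

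If $\rho_{k-1}<r\le\rho_k$, then
$$k=O(\log r),\qquad\rho_{k+n}=O(k^{2n+2}r),\qquad\log S_{k+n-1}=O(\log r).$$
Thus $\mathsf a_F(r)\le d_{k+n-1}=O(r(\log r)^{3n+3})$. By (2.1), $T_F$ satisfies the same bound.

**Density.** Fix $j$. There is $C_j>1$ such that, for large $k$, task $j$ is fulfilled at every time in
$$\mathcal N_j^k\cap[C_j\rho_k,\ \rho_{k+1}/C_j].$$
Since $\rho_{k+1}/\rho_k\to\infty$, for large $x$ the interval $[x/(16C_j^2),x]$ meets at most one of the gaps $(\rho_k/C_j,C_j\rho_k)$. It therefore contains an interval $[y,4y]$ lying in a single range $[C_j\rho_k,\rho_{k+1}/C_j]$. By Lemma 5.2(ii), the task is fulfilled at a number of times $s\le x$ that is at least $c_j'x$, with $c_j'>0$. This proves (b). ∎

## 6. Entire curves

Let $n=1$. By Lemma 4.1, maps on discs are limits of rational curves. We can therefore use tasks as in §5.2.

**Proposition 6.1.** *To each triple $\tau=(f,R,\eta)$, with $f:\mathbb C\to X$ entire, $R\ge1$ and $\eta>0$, one can assign a number $d(\tau)>0$ with the following property.*

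*Suppose that points $a\in\mathbb C$ carry triples $\tau_a$, and that the discs $\overline D(a,8R_a)$ are pairwise disjoint. Then there is an entire curve $F$ such that each $F(a+\cdot)$ is $\eta_a$-close to $f_a$ on $\overline D(0,R_a)$, and*
$$\mathsf a_F(r)\le\sum_{|a|-8R_a\le r}d(\tau_a).$$

*Proof.* Let $\mu>0$ be a small absolute constant. Apply $(R_{3m})$ with $\rho=2$ and parameters $x=(x_0,x_1,x_2)\in\overline B(1/2)^3$ to the maps $f(2Rw)$ and $x_0+x_1w+x_2w^2\in B(4)$. We obtain a map $G_\tau(x,w)$ that is $\eta$-close to $f(2Rw)$ for $|w|\le\frac12$, and satisfies
$$G_\tau=x_0+\frac{x_1}w+\frac{x_2}{w^2}+E_\tau(x,w),\qquad|E_\tau|\le\mu R^{-3}\qquad(|w|\ge2).$$
Let $d(\tau)$ be a positive upper bound for the area of $G_\tau(x,\cdot)$, which is independent of $x$.

Put $w_a=(z-a)/2R_a$. Consider the Banach space of families $e=(e_a)$ of holomorphic maps $\{2<|w_a|<4\}\to\mathbb C^m$, with norm $\|e\|=\sup_aR_a^3\sup|e_a|$. Split each Laurent series as
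$$e_a=e_a^++\alpha_{a,1}w_a^{-1}+\alpha_{a,2}w_a^{-2}+e_a^-,$$
where $e_a^-$ contains the powers $\le-3$. Then $|e_a^+|$ and $|\alpha_{a,i}|$ are at most $C\|e\|$. For $|w_a|>2$ we also have $|e_a^-(z)|\le C\|e\|\,|z-a|^{-3}$.

The centres are more than $16$ apart, so $\sum_{|a-z|\ge4}|z-a|^{-3}$ is bounded by an absolute constant. Hence the functions
$$b=\sum_ae_a^-\quad\text{on }\mathbb C\setminus\bigcup_a\overline D(a,4R_a),$$
$$x^a=\Bigl(\sum_{a'\ne a}e_{a'}^--e_a^+,\ -\alpha_{a,1},\ -\alpha_{a,2}\Bigr)\quad\text{on }D(a,8R_a)$$
are holomorphic, linear in $e$, and bounded by $C'\|e\|$ with $C'$ absolute.

On the annulus around $a$ we have $x_0^a+x_1^a/w_a+x_2^a/w_a^2=b-e_a$. So $G_{\tau_a}(x^a,w_a)=b$ there exactly when
$$e_a=E_{\tau_a}(x^a[e],w_a).$$
If $C'\mu\le1/8$, Cauchy's estimate shows that the right side is a $\frac12$-contraction of the ball $\|e\|\le\mu$. At the fixed point, the maps $G_{\tau_a}(x^a,w_a)$ and $b$ glue to an entire curve $F$ with the required approximation.

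As in (W), the area of $F$ on $D(a,8R_a)$ equals that of $G_{\tau_a}(x,\cdot)$. Outside these discs, $F$ takes values in $B(4)$ and has zero area. ∎

**Proof of Theorem 3(a).** Place the triple $\tau_j=(f_j,R_j,\eta_j)$ at one point of $\mathbb Nv_j$. If these points tend to infinity fast enough, then $\mathsf a_F(r)=o(\phi(r))$. Now apply (2.1).

**Proof of (b).** Fix a small $\varepsilon'>0$. Apply Lemma 5.2 with $\lambda_j=|v_j|$, $\ell_j=8R_j$ and $D_j=d(\tau_j)/\varepsilon'$. Place $\tau_j$ at all points of $\mathcal N_jv_j$. Then $\mathsf a_F(r)\le\varepsilon'r$, and (2.1) gives the claim.

In either construction we may add one triple at $a=0$, discarding the finitely many discs that meet its disc. This proves **Theorem 1 for $n=1$**.

**Proof of (c).** We first treat unit vectors. Put $\tau_j=(f_j,R_j+1,\eta_j/2)$. Choose $\delta_j\in(0,1)$ so that placing $\tau_j$ at $a$ makes $F(a'+\cdot)$ $\eta_j$-close to $f_j$ on $\overline D(0,R_j)$ whenever $|a'-a|\le\delta_j$.

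Apply Lemma 5.2 with $\lambda_j=1$, $\ell_j=8(R_j+1)$ and $D_j=d(\tau_j)/\varepsilon'$. Fix an integer $Q_j\ge4\pi\ell_j/\delta_j$. For $s\in\mathcal N_j\cap(2^p,2^{p+1})$, let $\iota(s)$ be the position of $s$ in the increasing enumeration of $\mathcal N_j$, and let $M=\lfloor2^p/\ell_j\rfloor\ge2$. Place $\tau_j$ at the points
$$s\exp\Bigl(\frac{2\pi i}M\Bigl(l+\frac{\iota(s)}{Q_j}\Bigr)\Bigr),\qquad0\le l<M.$$

Points on the same circle are at least $4\ell_j$ apart, so all the discs are disjoint. Each circle carries at most $s\le2(s-\ell_j)$ points. Hence $\mathsf a_F(r)\le2\varepsilon'r^2$.

Let $|v|=1$. Among any $Q_j$ consecutive elements $s$ of $\mathcal N_j\cap(2^p,2^{p+1})$, one has $sv$ within $\pi s/(MQ_j)\le\delta_j$ of a chosen point. So $F$ is frequently universal for $v$.

It is then frequently universal for $cv$, for every $c>0$ (compare [GX2, Lemma 4.1]). Indeed, given an entire curve $f$ and $\delta>0$, choose widely spaced numbers $b_1,\dots,b_N>0$ that are $\delta$-dense modulo $c$. Proposition 6.1 gives a curve $g$ such that each $g(b_iv+\cdot)$ is close to $f$ on a prescribed disc. Suppose that $F(sv+\cdot)$ is close to $g$ on a sufficiently large disc. Some $s+b_i$ is within $\delta$ of a multiple $s'c$, and then $F(s'cv+\cdot)$ is close to $f$. Since $s'c-s$ is bounded, these times $s'$ have positive lower density.

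**Optimality.** Here areas are measured with $\omega$. Every map close enough to a fixed nonconstant map on $\overline D(0,|v|/2)$ has area at least some $c_0>0$ there. Call $s$ *good* if $F(sv+\cdot)$ is that close. The discs $D(sv,|v|/2)$ are disjoint. Thus universality forces infinite total area, and frequent universality forces area at least $cr$ on $D(0,r)$ for large $r$. This gives the first two lower bounds.

For the third, let $N_\theta(r)$ count the good $s\le r$ for $v=e^{i\theta}$. A given point lies in $D(se^{i\theta},\frac12)$ for a set of $\theta$ of measure $O(1/s)$, and the annuli $\bigl||z|-s\bigr|<\frac12$ are disjoint. Therefore
$$\int_{D(0,r+1)}F^*\omega\ \ge\ c\int_0^{2\pi}\sum_{s\le r\text{ good}}s\ d\theta\ \ge\ \frac c2\int_0^{2\pi}N_\theta(r)^2\,d\theta .$$
For every $\theta$ we have $\liminf N_\theta(r)/r>0$. By Fatou's lemma, the right side is at least $c'r^2$ for large $r$. ∎

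## 7. Affine targets: proof of Theorem 4

Choose linear coordinates in which every $v\in V$ has nonzero first coordinate, and write $w=z_1$. Use tasks $(v_j,P_j,R_j,\eta_j)$ with polynomial maps $P_j:\mathbb C^n\to\mathbb C^m$. Put $\lambda_j=v_{j,1}$, and let $y_j(w)\le|w|$ be the distance from $w$ to the line $\mathbb R\lambda_j$.

**The weight.** Choose disjoint discs $\Delta_j\subset\{1<|w|<2\}$ with centres $\zeta_j\in\mathbb R_+\lambda_j$. Let $\chi_j\in C_c^\infty(\Delta_j)$ be a nonnegative cutoff equal to $1$ near $\zeta_j$. Since $|w|$ is strictly subharmonic, the function
$$u_j=|w|+\epsilon_j\chi_j\log|w-\zeta_j|$$
is subharmonic for small $\epsilon_j>0$. We have $u_j\le|w|$ everywhere, and $u_j\le-1$ on some disc $\Delta_j'=D(\zeta_j,4\varrho_j)\subset\Delta_j$.

For integers $p_j\to\infty$ to be chosen, set
$$u(w)=\max\{2^pu_j(2^{-p}w),\ y_j(w)-2^{p/3}\}\quad\text{on }2^p\Delta_j,\quad p\ge p_j,$$
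and $u=|w|$ elsewhere. Then $u$ is subharmonic, $u\le|w|$, and $u=y_j-2^{p/3}$ on $2^p\Delta_j'$. Put
$$\Phi(z)=2u(z_1)+\log^2(2+\|z\|^2),$$
which is plurisubharmonic.

**Local models.** Fix an entire function $\varphi$ with
$$\varphi(0)=1,\qquad|\varphi(x)|\le C\exp(|\operatorname{Im}x|-|x|^{1/2}).$$
One example is $\prod_l\sin(a_lx)/(a_lx)$, where $a_l$ is proportional to $l^{-3/2}$ and $\sum a_l=1$. Define
$$\mathcal N_{j,p}=\{s\in q_j\mathbb N:|s\lambda_j-2^p\zeta_j|\le2^p\varrho_j\},$$
$$g_{j,p}(z)=\sum_{s\in\mathcal N_{j,p}}P_j(z-sv_j)\,\varphi\bigl(\kappa_j(w/\lambda_j-s)\bigr).$$
Choose first $\kappa_j\in(0,|\lambda_j|]$ small and then the integer $q_j$ large. By the decay of $\varphi$, for all $p$ we then have
$$|g_{j,p}(z+sv_j)-P_j(z)|<\eta_j/2\qquad(s\in\mathcal N_{j,p},\ |z|\le R_j).$$

For $w\in2^p\Delta_j'$ we have $|g_{j,p}(z)|\le C_j|z|^{C_j}e^{y_j(w)}$. If also $|w-2^p\zeta_j|\ge2^{p+1}\varrho_j$, this bound improves by a factor $\exp(-c_j2^{p/2})$.

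**The correction.** Take cutoffs $\xi_j\in C_c^\infty(\Delta_j')$ equal to $1$ on $D(\zeta_j,2\varrho_j)$, and put
$$g=\sum_j\sum_{p\ge p_j}\xi_j(2^{-p}w)\,g_{j,p}.$$
The supports of the terms are disjoint. The term $(j,p)$ contributes at most $C_j'\exp(2\cdot2^{p/3}-2c_j2^{p/2})$ to $\int|\bar\partial g|^2e^{-\Phi}$. Choose the $p_j$ so large that this integral is finite and $|g(z)|\le e^{2|z|}$.

Hörmander's theorem [Hö, Theorem 4.4.2] gives a solution of $\bar\partial h=\bar\partial g$ with
$$\int|h|^2e^{-\Phi}(1+\|z\|^2)^{-2}<\infty.$$
Then $F=g-h$ is entire. By the mean value inequality, it has exponential type.

Fix $j$, and let $s\in\mathcal N_{j,p}$ with $p$ large. On $\{|z-sv_j|\le R_j+1\}$ we have $g=g_{j,p}$, the map $h$ is holomorphic, and
$$\Phi+2\log(1+\|z\|^2)\le-2\cdot2^{p/3}+O_j(p^2).$$
The mean value inequality gives $|h|<\eta_j/2$ on $\{|z-sv_j|\le R_j\}$ for all large $p$. Thus task $j$ is fulfilled at all but finitely many times in $\bigcup_p\mathcal N_{j,p}$, and this set has positive lower density. ∎

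## References

[ADGWX] S. An, Y.-H. Du, B. Guo, P.-C. Wang, S.-Y. Xie, *Local characterizations of Oka manifolds*, arXiv:2610.10475.

[BBG] O. Blasco, A. Bonilla, K.-G. Grosse-Erdmann, *Rate of growth of frequently hypercyclic functions*, Proc. Edinb. Math. Soc. 53 (2010), 39–59.

[BGLS] L. Buhovsky, A. Glücksam, A. Logunov, M. Sodin, *Translation-invariant probability measures on entire functions*, arXiv:1703.08101.

[CGX] Z. Chen, B. Guo, S.-Y. Xie, *Frequently hypercyclic meromorphic curves with slow growth*, arXiv preprint, September 2024.

[CHX] Z. Chen, D. T. Huynh, S.-Y. Xie, *Universal entire curves in projective spaces with slow growth*, J. Geom. Anal. 33 (2023), 308.

[CW1] F. Campana, J. Winkelmann, *Rational connectedness and order of non-degenerate meromorphic maps from $\mathbb C^n$*, arXiv:1412.4381.

[CW2] F. Campana, J. Winkelmann, *Dense entire curves in rationally connected manifolds*, arXiv:1905.01104.

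[DGX] Y.-H. Du, B. Guo, S.-Y. Xie, *Analytic and algebraic Oka-1 approximation for smooth projective morphisms with rationally connected fibers*, arXiv:2609.11883.

[DS] T.-C. Dinh, N. Sibony, *Some open problems on holomorphic foliation theory*, Acta Math. Vietnam. 45 (2020), 103–112.

[Go] A. Gournay, *A Runge approximation theorem for pseudo-holomorphic maps*, Geom. Funct. Anal. 22 (2012), 311–351.

[GX1] B. Guo, S.-Y. Xie, *Universal holomorphic maps with slow growth I: an algorithm*, Math. Ann. 389 (2024), 3349–3378.

[GX2] B. Guo, S.-Y. Xie, *Universal holomorphic maps with slow growth II: functional analysis methods*, arXiv:2310.06561.

[Hö] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[Ko] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

[Ma] S. Maguire, *Unirationality is the same thing as rational connectedness in characteristic zero*, arXiv:2608.03255.

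[NW] J. Noguchi, J. Winkelmann, *Order of meromorphic maps and rationality of the image space*, arXiv:1103.5822.

[OAI] OpenAI, *Every complex K3 surface is Oka*, preprint, 2026, github.com/openai/math.

[RR] J.-P. Rosay, W. Rudin, *Holomorphic maps from $\mathbb C^n$ to $\mathbb C^n$*, Trans. Amer. Math. Soc. 310 (1988), 47–86.
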